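# Photon Emission from an Equilibrating Quark-Gluon Plasma at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

The photon rates of Mustafa and Thoma [1], with the constants $J_{T,L}$ corrected in [2], are equilibrium one- and two-loop rates multiplied by fugacities. The leading order has since been completed [3,4] and extended to chemical non-equilibrium [5], finite density [6] and general distributions [7]. The first correction is of relative order $g$. To our knowledge it has been calculated only in equilibrium at zero net density [8].

Here we obtain the complete $O(g)$ correction for an isotropic plasma out of chemical equilibrium, with or without net quark density. For hard photons from a quark-poor plasma we show that it is positive when $\alpha_s\ge0.12$. The idea of reusing equilibrium $O(g)$ results in a state with a thermal infrared tail is taken from Fu et al. [9], who applied it to the thermalization of gluons. Corrections of this order at finite density have been studied for the shear viscosity [10].

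Let $f_g$, $f$ and $\bar f$ be homogeneous, isotropic distributions of gluons, quarks and antiquarks. They are independent of $g$, smooth for $p>0$, and decay rapidly above a scale $T$. Flavor indices are suppressed, and $C_F=4/3$. We need the usual moments [11]

$$
\begin{aligned}
m_D^2&=\frac{g^2}{\pi^2}\int dp\,p\,\Big[6f_g+\sum_{\rm fl}(f+\bar f)\Big],\qquad
m^2=\frac{g^2C_F}{2\pi^2}\int dp\,p\,(2f_g+f+\bar f),\\
m_D^2T_*&=\frac{g^2}{2\pi^2}\int dp\,p^2\Big[6f_g(1+f_g)+\sum_{\rm fl}\big(f(1-f)+\bar f(1-\bar f)\big)\Big],
\end{aligned}\tag{1}
$$

and the occupation number $n_*$ of soft quarks,

$$
m^2n_*=\frac{g^2C_F}{2\pi^2}\int dp\,p\,\big[f(1+f_g)+f_g(1-\bar f)\big].\tag{2}
$$

We make two assumptions about small momenta:

(A) $f_g(p)=T_*/p+O(1)$.

(B) For each flavor, either $f=\bar f$ or $f(0)=1-\bar f(0)=n_*$.

Collisions establish both long before chemical equilibrium. Soft emission and absorption produce (A) [9]. The quark-gluon conversion term of the Boltzmann equation is proportional to $n_*f_g(1-f)-(1-n_*)f(1+f_g)$. For $f_g\gg1$ this becomes $f_g(n_*-f)$, which produces (B).

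The assumptions hold exactly, with $T_*=T$, in equilibrium at finite density. They also hold exactly at any quark fugacity $\lambda$ for

$$
f_g=n_B(p),\qquad f=\bar f=\frac{\lambda}{e^{p/T}+\lambda}.\tag{3}
$$

A gluon ansatz $\lambda_gn_B$ must first be supplied with the tail (A).

For a photon of energy $k\gtrsim T$, set $N(p)=f(p)$ for $p>0$ and $N(p)=1-\bar f(-p)$ for $p<0$. Define

$$
w=\frac{p^2+(p+k)^2}{k^2}N(p+k)[1-N(p)],\qquad y=\frac{|p(p+k)|}{k},\qquad
\Phi=(1-n_*)f(k)+n_*\bar f(k).
$$

Up to relative order $g^2$ times logarithms, the rate is

$$
k\frac{d\Gamma}{d^3k}=\frac{3\alpha}{8\pi^3}\sum_{\rm fl}e_f^2\,\big(I_{22}+I_{\rm coll}+I_{\rm ss}\big),\tag{4}
$$

with

$$
\begin{aligned}
I_{22}=\lim_{\mu\to0}\Big\{m^2\Phi\ln\frac{\mu^2}{m^2}+\frac{g^2C_F}{4\pi^2k}\int\limits_{|E_1-k|>\mu/2}\!\!dE_1dE_2\,\Big[&K_C\,f(E_1)f_g(E_2)\big(1-f(E_3)\big)\\
+\,&K_A\,f(E_1)\bar f(E_2)\big(1+f_g(E_3)\big)+(f\leftrightarrow\bar f)\Big]\Big\},
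\end{aligned}\tag{5}
$$

$$
I_{\rm coll}=\frac1{\pi^2}\int_{-\infty}^\infty dp\;w\,B(y),\tag{6}
$$

$$
I_{\rm ss}=\delta m^2\lim_{a\to0}\Big\{\Phi\Big[\ln\frac{2am_D}{m^2}-1\Big]+\frac12\int_{y>a}dp\,\frac wy\Big\},
\qquad \delta m^2=-\frac{g^2C_FT_*m_D}{2\pi}.\tag{7}
$$

Equation (5) describes Compton scattering and annihilation. All energies in it are positive. With $\Omega=E_1+E_2=k+E_3$ and $\ell=\min(E_1,E_2,E_3,k)$, its kernels are

$$
K=\frac{2\ell(\Omega-\ell)}{|E_1-k|},\qquad K_A=K-2\ell,\qquad
K_C=K+\ell-\frac{\ell(E_1-E_2)(k-E_3)}{\Omega(\Omega-2\ell)}.\tag{8}
$$

Equation (6) describes bremsstrahlung and annihilation with scattering, including multiple scattering. The function that replaces $J_T-J_L$ is

$$
B(y)=4\pi\int_0^\infty db\,b^3\,V|\psi|^2,\qquad
\psi''+\frac3b\psi'=\big(m^2+\delta m^2+2iyV\big)\psi,\tag{9}
$$

where $b^2\psi\to1$ at the origin and $\psi$ decays at infinity. The potential is

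$$
V(b)=\frac{g^2C_FT_*}{2\pi}\int_0^\infty dz\,z\,[1-J_0(zm_Db)]\,\mathcal C(z),\qquad
\mathcal C=\frac1{z^2(1+z^2)}+3\epsilon\Big[\frac7{32z^3}-\frac{r(z)}{4\pi}\Big],\tag{10}
$$

where $\epsilon=g^2T_*/m_D$ and

$$
r=\frac{3+4z\arctan z}{(1+z^2)^2}-\frac2{z^3}\arctan\frac z2+\frac1{2z^4}\Big[\frac{z^2+4}{2z}\arctan\frac z2-1\Big]+\frac1{z^2(1+z^2)}-\frac3{(1+z^2)(4+z^2)}.
$$

The mass shift $\delta m^2$ and the $\epsilon$ term are Caron-Huot's thermal results [12] with $T$ replaced by $T_*$. The function $B$ is to be expanded to first order in them. This first-order term and the soft plus semi-collinear term (7) make up the $O(g)$ correction.

We derive (4) by weak-coupling power counting, using the following equilibrium results of [8]. Let $P$ be a quark momentum at the photon vertex, with $p^+=(p^0+p^z)/2$, $p^-=p^0-p^z$ and the photon along $z$. After their overlaps are subtracted, four regions contribute.

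1. The hard region gives the tree-level $2\leftrightarrow2$ rate with a cutoff $\mu$ on the momentum transfer. It has no $O(g)$ correction.

2. The collinear region, $p^+\sim T$ and $p_\perp\sim gT$, gives (6) with $N=n_F$ and $p=p^+$.

3. The soft region, $P\sim gT$, gives $n_F(k)W$. With a second transverse cutoff $gT\ll\mu'\ll\sqrt g\,T$,
$$
W=m^2\ln\frac{\mu^2}{m^2}+\delta m^2\Big[\ln\frac{\mu'^2}{m^2}-1\Big].\tag{11}
$$

4. The semi-collinear region, $p^+\sim T$ and $p_\perp\sim\sqrt g\,T$, gives (6) with $N=n_F$ and with $B$ replaced by
$$
B_{\rm sc}=g^2C_FT\int\limits_{p_\perp>\mu'}\frac{d^2p_\perp}{p_\perp^4}\int\frac{d^2q}{(2\pi)^2}\Big[\frac{m_D^2q^2}{(q^2+\Delta^2)(q^2+\Delta^2+m_D^2)}-\frac{m_D^2}{q^2+m_D^2}\Big],\qquad \Delta=\frac{p_\perp^2}{2y}.\tag{12}
$$

The regions are fixed by kinematics and by the orders of magnitude of the occupation numbers, so they are the same in our states. The distributions evolve on the time scale $1/g^4T$, while a photon forms within $1/g^2T$. Using their instantaneous values therefore costs $O(g^2)$.

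We must also exclude diagrams with the two currents on different quark loops, since Furry's theorem fails at finite density. These describe gluon-photon mixing, which color forbids unless a soft field $A\sim\sqrt g\,T$ is present. The mixing self-energy $\Pi$ is then of order $eg^2TA$ for a time $t\sim1/gT$. For a collinear loop it is of order $eg^3T^2$ for a time $t\sim1/g^2T$. In both cases the conversion rate $|\Pi/2k|^2t$ is of order $e^2g^4T$, beyond our accuracy.

Consider first the soft gluons. All gluonic real-time hard loops are generated by collisionless transport with Gaussian fluctuations of the particle numbers, also out of equilibrium [13]. Let $J(x,v)$ be the color density of hard particles with velocity $v$. For isotropic distributions the radial momentum integrals factor out, leaving

$$
v\cdot D\,J=m_D^2\,\mathbf v\cdot\mathbf E,\qquad
\langle J^a(\mathbf x,v)J^b(\mathbf x',v')\rangle=m_D^2T_*\,\delta^{ab}\delta^3(\mathbf x-\mathbf x')\,\delta_{vv'}.
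$$

These are the equations of equilibrium at temperature $T_*$. They leave open the occupation of the undamped plasma waves, and (A) puts these at the same temperature. The $O(1)$ term in (A) changes this occupation by a relative $O(g)$. Plasma waves enter the soft sector of the rate only at relative order $g$, so this term is negligible.

The hard-loop gluon self-energy is symmetric under reversal of its momentum, so its first gradient correction is $O(g^2)$. Charge-odd corrections to the vertices are $O(g)$, but these vertices occur only in terms that are already $O(g)$. Hence all required correlators of $gA$ are the thermal functions of $g^2T_*$ and $m_D$. This gives $\delta m^2$ and (10), and gives (12) with $T\to T_*$.

Consider next the soft quarks. Their hard-loop self-energy in a soft gauge field is $\tfrac12m^2\langle\gamma\cdot v/(iv\cdot D)\rangle_v$ for any isotropic state [13]. Their spectral function $\rho$, averaged over the field, is therefore the thermal function of $g^2T_*$, $m_D$ and $m$. These three parameters are independent in equilibrium too, since $g$, $T$ and $N_f$ can be varied.

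A hard quark turns into a photon by creating a soft quark, and a hard antiquark does so by absorbing one. In either case the hard propagator is a Wilson line multiplied by an occupation number. Thus

$$
I_{\rm soft}=f(k)W^>+\bar f(k)W^<,\qquad W^>+W^<=W,
$$

where $W^\gtrless$ are the two orderings of the soft quark fields joined by this line. Their sum involves only $\rho$ and is given by (11). If $f=\bar f$, then $n_*=1/2$ and we have $I_{\rm soft}=\Phi W$ at once.

Otherwise we need the gain and loss self-energies. In any background both are proportional to the same operator, $\langle\gamma\cdot v\,\delta(iv\cdot D)\rangle_v$. Their radial weights are

$$
f(1+f_g)+f_g(1-\bar f)\qquad\text{and}\qquad f_g(1-f)+\bar f(1+f_g).
$$

These add up to $2f_g+f+\bar f$, so by (2) gain and loss stand in the ratio $n_*:(1-n_*)$. By (B) the undamped quark modes also have occupation $n_*$. The Dyson equation then gives $S^<=n_*\rho$ and $S^>=(1-n_*)\rho$ in each background, with both Wightman functions taken positive. Again

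$$
I_{\rm soft}=\Phi W.\tag{13}
$$

In (13) we dropped terms of first order in $P/T$. They come from the hard distributions, from recoil, and from the charge-odd part of the hard loop. To our accuracy they are evaluated without soft loops, where $P$ is spacelike and the leading integrand is even in $P$. Each term raises the degree of homogeneity of one factor by one and so reverses its parity. All of them vanish on integration.

Consider now the collinear and semi-collinear regions. In a classical gauge field the quarks are independent, and Wick's theorem expresses the current correlator as ${\rm tr}\,[\gamma^\mu S^<\gamma_\mu S^>]$. During the formation time the quark energies change only by $O(gT)$. Hence $S^<=N(p+k)\rho$ and $S^>=[1-N(p)]\rho$. The field average of the two spectral functions depends on the state only through $g^2T_*$, $m_D$ and $m$. At each $p$ it is therefore the thermal kernel, $B$ or $B_{\rm sc}$.

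This factorization has corrections of relative order $g$. They matter only in the leading-order collinear ladder, where each rung is integrated over $q^+$ at $q^-=0$. They are of two kinds.

The first comes from expanding $N$ and is linear in the $q^+$ of one rung. It vanishes because the symmetrized gluon propagator is even in $q^+$.

The second comes from the non-classical part of the field. It replaces one symmetrized propagator by a retarded or advanced one. Contracted with the lightlike quark velocities, this propagator is proportional to

$$
\frac{q_\perp^2}{q_\perp^2+(q^+)^2}\Big[\frac1{q_\perp^2+\Pi_T}-\frac1{q_\perp^2+\Pi_L}\Big].
$$

It is analytic in one half-plane of $q^+$, since $\Pi_T=\Pi_L=m_D^2/3$ at the apparent pole. It falls off as $(q^+)^{-2}$, so its integral vanishes. This establishes (6), and the same formula with $B_{\rm sc}$.

Finally, each overlap subtraction must carry the same weight as the region from which it is subtracted. Put $\nu=[f(0)+1-\bar f(0)]/2$. Both alternatives in (B) imply $\nu=n_*$. The soft-quark ends of (6) lie at $p=0$ and $p=-k$. Averaged over the two sides of each point, their total weight is

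$$
f(k)(1-\nu)+\bar f(k)\nu=\Phi,\tag{14}
$$

as required by (13). The soft-gluon end of (2) has the weight $2\nu T_*/p$, which is $n_*$ times that of $m^2$. In the soft-gluon end of the hard region, both $f_g$ and $1+f_g$ become $T_*/p$, and the quark factors become those in $w$. The soft ends of (1) are thermal by (A). All subtractions of [8] therefore carry over.

It remains to do the integrals. Put $x=\Delta/m_D$. The $q$ integral in (12) equals $-m_D^2h(x)/4\pi$, where

$$
h(x)=\ln(1+x^2)+x^2\ln(1+x^{-2}).
$$

The measure $d\mathcal P=h(x)\,dx/(2\pi x^2)$ on $x>0$ has unit mass. It is invariant under $x\to1/x$, so $\int d\mathcal P\,\ln x=0$. With $a=\mu'^2/2m_D$ the semi-collinear contribution is

$$
\frac{\delta m^2}2\int d\mathcal P(x)\int_{y>a/x}dp\,\frac wy .
$$

By (14), for small $a$ the inner integral differs from the one over $y>a$ by $2\Phi\ln x$, which averages to zero. Adding the $\delta m^2$ part of (13) gives (7). The cutoff cancels for every admissible distribution.

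In the hard region the summed squared amplitudes are $24e^2e_f^2g^2C_F$ times $(-s/t-t/s)$ for Compton scattering and $(u/t+t/u)$ for annihilation. The measure for $(2\pi)^3d\Gamma/d^3k$ is $dE_1dE_2\,dq/(128\pi^3k^2)$, where $q$ is the three-momentum in the relevant channel. With $Z=(E_1+k)(E_2+E_3)$ the azimuthal averages are

$$
\Big\langle\frac{-s}t\Big\rangle=\frac{Z+q^2}{2q^2},\qquad
\Big\langle\frac ut\Big\rangle=\frac{Z-q^2}{2q^2},\qquad
\Big\langle\frac{-t}s\Big\rangle=\frac12-\frac{(E_1-E_2)(k-E_3)}{2q^2}.
$$

Integrating the first two over $0<q-|E_1-k|<2\ell$ and the third over $\Omega-2\ell<q<\Omega$ gives (8). The cut $|t|>\mu^2$ is equivalent to $|E_1-k|>\mu/2$, because $\int_0^Ed\omega\,(\omega^2+\mu^2)^{-1/2}\to\ln(2E/\mu)$. Adding the leading part of (13) gives (5) and completes the derivation of (4).

To compare with the constants in [2], take the single-scattering limit $y\to0$ of (9):

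$$
B(0)=g^2C_FT_*\int_0^\infty dz\,z\,\mathcal C(z)\,(2\theta\coth2\theta-1),\qquad
\sinh\theta=\frac{zm_D}{2\sqrt{m^2+\delta m^2}}.
$$

For two equilibrated flavors $m^2/m_D^2=1/4$, and the leading-order integral equals 1. This corresponds to $\pi/2$ in place of $J_T-J_L=2.18$, in agreement with [4], where a missing vertex term was restored.

For three equally populated flavors, (1) gives $m^2/m_D^2=2/9$ for all distributions. The same ratio holds for any $N_f$ when $\lambda\to0$. Then

$$
B(0)=g^2C_FT_*\,(1.072+1.367\,\epsilon).\tag{15}
$$

The mass shift contributes $0.596$ to the last coefficient, and the kernel contributes $0.771$. The one-dimensional integrals here and below were evaluated by hand, by series or by the trapezoidal rule in a logarithmic variable.

We now take $k\gg T$, after the expansion in $g$. In equilibrium with quark chemical potential $\mu_q$, one has $\Phi\simeq e^{-k/T}$, and the statistical factor in $w$ is $e^{-k/T}[n_F(p-\mu_q)-n_F(p+k-\mu_q)]$. Its plateau $-k<p<0$ contributes $e^{-k/T}[\ln(k/a)-1]$ to the last term in (7). The contributions of its two edges cancel up to $O(T/k)$, and we find

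$$
I_{\rm ss}=\delta m^2e^{-k/T}\Big[\ln\frac{2km_D}{m^2}-2+\frac{2T}k\ln\Big(2\cosh\frac{\mu_q}{2T}\Big)+O(T^2/k^2)\Big].\tag{16}
$$

For the distributions (3) the plateau contributes $\lambda f(k)[\ln(k/a)-1]$. The edges now contribute $(1-\lambda^2)f(k)\int_a^\infty dp/[p(e^{p/T}+\lambda)]$. Dropping terms of order $T/k$ from here on,

$$
\frac{I_{\rm ss}}{\delta m^2f(k)}=\ln\frac{2Tm_D}{m^2}-1+\lambda\Big(\ln\frac kT-1\Big)+(1-\lambda^2)\int_0^\infty dx\,\frac{e^x\ln x}{(e^x+\lambda)^2}.\tag{17}
$$

In (5) we may put $f(E_1)=f(k)e^{(E_2-E_3)/T}$. At fixed $E_3=E$, the integrals of $K_C$ and $K_A$ over $E_2$ are $2kE(L-\frac12)$ and $2kE(L-2)$, where $L=\ln(4kE/\mu^2)$. Therefore

$$
\begin{aligned}
\frac{I_{22}}{f(k)}=m^2\ln\frac{\mu^2}{m^2}+\frac{g^2C_F}{\pi^2}\Big\{&\int dE\,E\Big[\frac f\lambda\Big(L-\frac12\Big)+\lambda n_B(L-2)\Big]\\
&+\frac{1-\lambda^2}\lambda\int\limits_{|E-E'|>\mu/2}\!\!dE\,dE'\,\frac{\min(E,E')}{|E-E'|}f(E)n_B(E')\Big\}.
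\end{aligned}\tag{18}
$$

At $\lambda=1$ this is the known result $m^2\ln(2.912\,k/g^2T)$ [14]. For $\lambda\to0$, expanding $n_B$ in exponentials turns the second line into $T^2\sum_{n\ge1}(n+1)^{-2}[\ln(4T^2/n\mu^2)-2\gamma_E]$.

In the quark-poor limit $\lambda k/T\ll1$ we have $m_D=gT$ and $\epsilon=g$. Only bremsstrahlung survives in (6), with $y\simeq p$ and weight $e^{-y/T}$. Define two numbers by

$$
\int_0^\infty\frac{dy}T\,e^{-y/T}B(y)=g^2C_FT\,(c_0+gc_1).
$$

Then (6), (17) and (18) give

$$
\frac{I_{22}+I_{\rm coll}+I_{\rm ss}}{\lambda m^2e^{-k/T}}
=\ln\frac{T^2}{m^2}+\frac6{\pi^2}\ln\frac kT+0.476+\frac{12}{\pi^2}c_0
+\frac{3g}\pi\Big[\frac4\pi c_1+\ln\frac g9+1+\gamma_E\Big].\tag{19}
$$

With multiple scattering included to all orders, these numbers obey

$$
0.85<c_0<1.08,\qquad c_1>0.33.\tag{20}
$$

To prove this, set $m_D=1$ and write $V=(g^2C_FT/2\pi)(U+g\,\delta U)$. Equation (9) says that $\psi/4\pi^2$ is the Green function $G$ of a Schrödinger operator in four dimensions, with ${\rm Im}\,G(0)=-2y\int d^4b\,V|G|^2$. We represent $G$ by a path integral, in the spirit of [15]. At leading order,

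$$
\frac{B(y)}{g^2C_FT}=\int_0^\infty\frac{d\tau}{\tau^2}\,e^{-2\tau/9}\,\frac{\langle\sin\eta X\rangle}\eta,\qquad
X=\int_0^\tau ds\,U(|\mathbf b_s|).
$$

Here $\eta=\eta_0y/T$ with $\eta_0=4/3\pi$, and $\mathbf b_s$ is a four-dimensional Brownian bridge with variance $2s(\tau-s)/\tau$ per component. The average over $y$ converts the sine into an arctangent. Expanding in the mass shift and in $\delta X=\int ds\,\delta U$ gives

$$
\begin{aligned}
c_0&=\int\frac{d\tau}{\tau^2}\,e^{-2\tau/9}\Big\langle\frac{\arctan\eta_0X}{\eta_0}\Big\rangle,\\
c_1&=\int\frac{d\tau}{\tau^2}\,e^{-2\tau/9}\Big\langle\frac{2\tau}{3\pi}\frac{\arctan\eta_0X}{\eta_0}+\frac{\delta X}{1+\eta_0^2X^2}\Big\rangle.
\end{aligned}\tag{21}
$$

For $\eta_0\to0$ these reduce to the coefficients in (15). Since $\arctan x\le x$ for $x\ge0$, the upper bound on $c_0$ follows.

For the lower bounds we need linear bounds on the potentials. The function $U=\gamma_E+\ln(b/2)+K_0(b)$ satisfies $0\le U\le0.347\,b$, since the maximum of $U/b$ is $0.3463$, at $b\simeq2.2$. The bound $\delta U\le21b/32$ follows from (10) once $r\ge0$ is known.

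The square bracket in $r$ is nonnegative and may be dropped. For $z\le3$, the inequalities $\arctan(z/2)\le z/2$ and $\arctan z\ge0.41z$ give

$$
(1+z^2)^2\,r\ge0.64z^2-1+\frac9{4+z^2}>0.
$$

For $z\ge3$ we have $z^3r\ge4z^4\arctan z/(1+z^2)^2-\pi>0$.

Put $\xi=0.347\,\eta_0\int ds\,|\mathbf b_s|$. On every path, $\eta_0X\le\xi$ and $\eta_0\,\delta X\le1.892\,\xi$. Hence

$$
\arctan\eta_0X\ge\eta_0X-(\xi-\arctan\xi),\qquad
\frac{\delta X}{1+\eta_0^2X^2}\ge\delta X-\frac{1.892}{\eta_0}\frac{\xi^3}{1+\xi^2}.
$$

Both subtracted terms are increasing, concave functions of $\xi^3$. Minkowski's inequality gives

$$
\Big\langle\Big(\int_0^\tau ds\,|\mathbf b_s|\Big)^3\Big\rangle^{1/3}\le\frac\pi4\,\Gamma(7/2)^{1/3}\,\tau^{3/2}<1.173\,\tau^{3/2}.
$$

By Jensen's inequality we may therefore replace $\xi$ by $1.65\,\sigma^{3/2}$, where $\sigma=2\tau/9$. Inserting this in (21),

$$
\begin{aligned}
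c_0&\ge1.072-\frac\pi6\int\frac{d\sigma}{\sigma^2}e^{-\sigma}(\xi-\arctan\xi)=1.072-0.213,\\
c_1&\ge1.367-\frac12\int\frac{d\sigma}\sigma e^{-\sigma}(\xi-\arctan\xi)-1.892\,\frac\pi6\int\frac{d\sigma}{\sigma^2}\frac{e^{-\sigma}\xi^3}{1+\xi^2}=1.367-0.326-0.698.
\end{aligned}
$$

This proves (20).

These results change the picture of [1,2] in three ways. First, the equilibrating plasma and the baryon-rich plasma are now described by (4) to order $\alpha g^3$, the accuracy previously reached only in equilibrium at zero density.

Second, the dominance of the one-loop processes found in [2] is only logarithmic for dilute quarks among thermal gluons. At $\alpha_s=0.3$ and $k=10T$, Compton scattering contributes $2.05$ to the hard-photon formula (19), and leading-order bremsstrahlung contributes between $1.0$ and $1.3$.

Third, the equilibrium correction factor cannot be carried over to a quark-poor plasma. In equilibrium at $\alpha_s=0.3$, large terms of opposite sign leave an increase of about 20% at moderate $k$, and the correction turns negative for harder photons [8,16]. By (17), the negative term proportional to $\ln(k/T)$ carries an extra factor $\lambda$. In the quark-poor limit, (19) and (20) show that the full $O(g)$ term is positive for all $\alpha_s\ge0.12$. At $\alpha_s=0.3$ it exceeds $0.85$, which raises (19) by at least a quarter at $k=10T$.

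As in equilibrium, such couplings require an extrapolation of the weak-coupling series. We have not folded (4) with a space-time evolution, so the corresponding spectra at RHIC and LHC remain to be computed.

---

[1] M. G. Mustafa and M. H. Thoma, Phys. Rev. C 62, 014902 (2000).

[2] M. G. Mustafa and M. H. Thoma, Erratum to [1], hep-ph/0103293.

[3] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP 11 (2001) 057; JHEP 12 (2001) 009.

[4] P. Aurenche, F. Gelis and H. Zaraket, JHEP 05 (2002) 043.

[5] R. Baier, M. Dirks, K. Redlich and D. Schiff, hep-ph/9704262; F. Arleo et al., hep-ph/0311131, Sec. 6.3; F. Gelis, H. Niemi, P. V. Ruuskanen and S. S. Räsänen, nucl-th/0403040.

[6] H. Gervais and S. Jeon, arXiv:1206.6086; S. Duari, N. Chaudhuri, S. Sarkar and P. Roy, arXiv:2610.11263.

[7] S. Hauksson, S. Jeon and C. Gale, Phys. Rev. C 97, 014901 (2018).

[8] J. Ghiglieri, J. Hong, A. Kurkela, E. Lu, G. D. Moore and D. Teaney, JHEP 05 (2013) 010, arXiv:1302.5970.

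[9] Y. Fu, J. Ghiglieri, S. Iqbal and A. Kurkela, arXiv:2110.01540.

[10] I. Danhoni and G. D. Moore, JHEP 09 (2024) 075.

[11] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP 01 (2003) 030.

[12] S. Caron-Huot, Phys. Rev. D 79, 065039 (2009); Phys. Rev. D 79, 125002 (2009).

[13] S. Caron-Huot, arXiv:0710.5726; S. Mrówczyński, A. Rebhan and M. Strickland, Phys. Rev. D 70, 025004 (2004); J.-P. Blaizot and E. Iancu, Phys. Rep. 359, 355 (2002).

[14] J. Kapusta, P. Lichard and D. Seibert, Phys. Rev. D 44, 2774 (1991); R. Baier, H. Nakkagawa, A. Niégawa and K. Redlich, Z. Phys. C 53, 433 (1992).

[15] B. G. Zakharov, JETP Lett. 63, 952 (1996).

[16] J. Ghiglieri, arXiv:1404.0626.
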